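\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\alg}{\mathrm{alg}}
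\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\acl}{acl}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Exponents in $C$-minimal valued fields]{Exponents of definable functions in $C$-minimal valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubides Kovacsics and Delon proved that $C$-minimal valued fields with value group $\Q$ are polynomially bounded, and asked whether all $C$-minimal valued fields are. We show that they are not. Their theorem holds for a value group $\Gamma$ if and only if $\Gamma$ is not an ordered vector space over a non-archimedean ordered field. In residue characteristic $0$ we also classify the possible rates of growth: the fields of exponents of $C$-minimal valued fields in countable languages are exactly the countable ordered fields that embed in the ring of finite adeles. The main step is the construction of a strongly minimal expansion of $\C$ with non-algebraic definable automorphisms of the multiplicative group. Whether such automorphisms can exist was left open by Johnson.
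\end{abstract}

\maketitle

By Miller's dichotomy \cite{Mi}, an o-minimal expansion of the real field either defines the exponential, or its definable functions grow like powers $x^r$, with $r$ in a subfield of $\R$ called the field of exponents. For algebraically closed valued fields, the counterpart of o-minimality is $C$-minimality \cite{HM,MS}. Here no counterpart of the exponential has been found, and Cubides Kovacsics and Delon asked whether every $C$-minimal valued field is polynomially bounded \cite[Question 1]{CD}. Johnson \cite{J} showed that a counterexample needs a residue field carrying a definable automorphism of its multiplicative group other than the algebraic ones, and noted that it was unknown whether such automorphisms exist.

In this article we construct them, and we lift them to power functions on Hahn fields without losing $C$-minimality. This answers the question negatively. It also gives the exact range of value groups for which the polynomial boundedness theorem of \cite{CD} is true.

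\section{Main results}

Let $(K,v)$ be a non-trivially valued field with value group $\Gamma_K$, valuation ring $\cO$, maximal ideal $\cM$ and residue field $k$. We write $\bar x$ for the residue of $x\in\cO$, and $\rv\colon K^\times\to\RV^*:=K^\times/(1+\cM)$ for the quotient map. Let $\cL_{div}$ be the language of rings with a predicate for $v(x)\leq v(y)$. Definable means definable with parameters. An expansion $(K,\cL)$ of $(K,\cL_{div})$ is \emph{$C$-minimal} if, in all models of its theory, the definable subsets of the field are boolean combinations of balls. Such a field is algebraically closed \cite{HM}.

A \emph{neighborhood of infinity} is a set $\{x:v(x)<\gamma\}$, and a property holds \emph{eventually} if it holds on such a set. The structure is \emph{polynomially bounded} if each definable $f\colon K\to K$ eventually satisfies $v(f(x))>nv(x)$ for some integer $n$. It is \emph{uniformly} so if one $n$ serves for all members of a definable family. By \cite{CD}, this is the case when $\Gamma_K=\Q$. By \cite{CD} and \cite{J}, polynomial boundedness holds whenever $\Gamma_K$ or $k^\times$ has no definable automorphisms beyond the algebraic ones. We obtain the following sharp statement.

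\begin{theorem*}[later Theorem \ref{thm:main}]
For a divisible ordered abelian group $\Gamma\neq0$, the following are equivalent.
\begin{enumerate}
\item Every $C$-minimal valued field with value group $\Gamma$ is uniformly polynomially bounded.
\item Every $C$-minimal expansion of $\C(\!(t^\Gamma)\!)$ is polynomially bounded.
\item $\Gamma$ is not an ordered vector space over any non-archimedean ordered field.
\end{enumerate}
In particular, there are $C$-minimal valued fields which are not polynomially bounded.
\end{theorem*}

This comes from a description of all rates of growth.

\begin{definition}
Let $f$ be a definable function which is eventually defined and non-zero. An \emph{exponent} of $f$ is a definable endomorphism $\theta$ of $\RV^*$ such that, for some $c\in\RV^*$, eventually $\rv(f(x))=c\,\theta(\rv(x))$.
\end{definition}

The type (I) $\RV$-factorization theorem of \cite{CD} provides an exponent when $v(f(x))$ is eventually a $\Q$-linear function of $v(x)$. Without any hypothesis we have the following. For $q$ a prime or $0$, put $\A^{(q)}:=\Q\otimes\prod_{\ell\neq q}\Z_\ell$, so that $\A:=\A^{(0)}$ is the ring of finite adeles.

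\begin{theorem*}[$\RV$-factorization I, later Theorem \ref{thm:rv}]
In a $C$-minimal valued field of residue characteristic $q$, every function as above has a unique exponent. The exponents generate an ordered field $F_K$, which embeds in $\A^{(q)}$. The structure is polynomially bounded if and only if $F_K$ is archimedean.
\end{theorem*}

We call $F_K$ the \emph{field of exponents}. The removal of the linearity hypothesis, and the link with endomorphisms of $k^\times$, are in substance due to Johnson \cite{J}; we include a short direct proof. The implication $(3)\Rightarrow(1)$ above is an easy consequence. Our main contribution is the converse: in residue characteristic $0$, the embedding in $\A$ is the only constraint.

\begin{theorem*}[later Theorem \ref{thm:hahn}]
Let $F$ be a countable ordered field which embeds, as a ring, in $\A$. For every ordered $F$-vector space $\Gamma\neq0$, the field $\C(\!(t^\Gamma)\!)$ has a $C$-minimal expansion, in a countable language, whose field of exponents is $F$.
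\end{theorem*}

For instance, $\pi$ is an exponent of some $C$-minimal expansion of $\C(\!(t^\R)\!)$, whereas $\sqrt2$ never lies in a field of exponents. The residue fields of these examples are supplied by the next result.

\begin{theorem*}[later Theorem \ref{thm:sm}]
Let $F$ be a countable subfield of $\A$ and $R:=F\cap\widehat\Z$. There is an $R$-module structure $x\mapsto x^r$ on $\C^\times$ such that $(\C,+,\cdot,(x^r)_{r\in R})$ is strongly minimal.
\end{theorem*}

If $F\neq\Q$, then $R$ has units $r\neq\pm1$, and $x\mapsto x^r$ is an exotic automorphism in the sense of \cite{J}. The proof follows the plan of Hrushovski's fusion \cite{Hr}, here of a field and a module over their common multiplicative group. Fusions over a common group were studied for vector spaces over finite fields in \cite{HH,BMZ}. Our predimension is a one-sorted form of the one in Zilber's fields with raising to powers \cite{Zi03}. The use of Ax's theorem to control intersections with tori goes back to Poizat and Zilber \cite{Po,Zi02}, and the model for a collapse by this means is the bad field of Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW}. The role of Kummer genericity in such constructions was explained by Hils \cite{Hi}. Unlike these collapses, ours uses no codes or difference sequences. We bound the total number of solutions of each system, and obtain all constants from ultraproducts.

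All our counterexamples have residue characteristic $0$. We do not decide whether there are any in positive residue characteristic.

Section 2 collects background and some lemmas on tori. Section 3 treats $\RV$-factorization. The strongly minimal fields are built in Section 4 and lifted to Hahn fields in Section 5. Section 6 draws the consequences for polynomial boundedness.

\section{Preliminaries and auxiliary results}

The following is taken from \cite{HM}, \cite[Theorems 2.2 and 3.1]{CD} and \cite[\S\S1--2]{J}. Part (4) is uniform finiteness together with Johnson's exchange theorem.

\begin{fact}\label{fact:cmin}
Let $(K,\cL)$ be $C$-minimal.
\begin{enumerate}
\item The induced structure on $\Gamma_K$ is o-minimal, and that on $k$ is strongly minimal. A definable family of subsets of $k$ indexed by $\Gamma_K$ has finitely many members.
\item A definable subset of $K$ contains or avoids some neighborhood of infinity. With finitely many exceptions, it contains or avoids each sphere $v^{-1}(\gamma)$ and each residue class of $\cO$.
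\item If $f$ is definable and eventually non-zero, then $v(f(x))$ eventually depends only on $v(x)$.
\item A definable unary function has finitely many infinite fibers, and its finite fibers have bounded size.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:adeles}
The field $\Q(X)$ embeds in $\A$, with $X$ sent into $\widehat\Z$. On the other hand, $\Q$ is algebraically closed in every subfield of $\A^{(q)}$.
\end{lemma}

\begin{proof}
Enumerate the non-zero elements $P_1,P_2,\dots$ of $\Z[X]$. For a prime $\ell$, let $m(\ell)\leq\ell$ be maximal such that $P_1\cdots P_{m(\ell)}$ does not vanish identically on $\mathbb F_\ell$. Then $m(\ell)\to\infty$. Choose a transcendental $\alpha_\ell\in\Z_\ell$ at which this product is a unit. For $\alpha=(\alpha_\ell)$, every $P_i(\alpha)$ is invertible in $\A$. For the second statement, Chebotarev's theorem shows that an irreducible polynomial of degree $>1$ over $\Q$ has no root in $\Q_\ell$ for infinitely many $\ell$.
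\end{proof}

\subsection*{Subvarieties of tori}
In the rest of this section all fields have characteristic $0$. Let $\U$ be the group of roots of unity. A \emph{subspace} of an algebraically closed field is a divisible multiplicative subgroup containing $\U$. For a subspace $A$ and a finite tuple $x$ of non-zero elements, $\gen{Ax}$ is the subspace they generate. We write $\ld_\Q(x/A)$ for its \emph{rank} $\dim_\Q\gen{Ax}/A$, and $\td(x/A)$ for the transcendence degree of $x$ over $\Q(A)$. An algebraically closed subfield is identified with the subspace of its non-zero elements. The \emph{defect} is
\[
\df(x/A):=\ld_\Q(x/A)-\td(x/A)\geq0.
\]
It does not decrease when $x$ is enlarged.

Ultraproducts of sequences of counterexamples are taken along a non-principal ultrafilter on $\N$, so they are $\aleph_1$-saturated. The next two lemmas are forms of Ax's theorem \cite{Ax} and of the weak CIT of \cite{Po,Zi02}.

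\begin{lemma}\label{lem:ax}
Let $\Delta$ be a set of derivations of an algebraically closed field $E$, with common field of constants $C$. Let $y\in(E^\times)^n$ satisfy $\ld_\Q(y/C)=n$. Let $\rho$ be the rank over $E$ of the vectors $(Dy_j/y_j)_j$, $D\in\Delta$, and let $\sigma$ be the dimension of the space of $c\in C^n$ orthogonal to all of them. Then $\td(y/C)\geq\rho+\sigma$.
\end{lemma}

\begin{proof}
For $c\in C^n$ put $\omega_c=\sum c_j\,dy_j/y_j\in\Omega_{E/C}$. By \cite[Lemma 4]{Ax}, $\omega_c\neq0$ if $c\neq0$. For the $c$ counted by $\sigma$, the form $\omega_c$ is closed and vanishes on each $D\in\Delta$, so its Lie derivative along $D$ is $0$. Differentiating a shortest $E$-linear relation between such forms, with one coefficient equal to $1$, shows that its coefficients lie in $C$. So these forms span an $E$-space of dimension $\sigma$. This space lies in the span of the $dy_j$, which has dimension $\td(y/C)$. It also lies in the kernel of evaluation at $\Delta$, which has rank $\rho$ on that span.
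\end{proof}

\begin{lemma}\label{lem:defect}
Let $C_u\subseteq E_u$ be algebraically closed fields, and let $a_u\in(E_u^\times)^n$ satisfy $\df(a_u/C_u)\leq e$. In any ultraproduct, $a=(a_u)$ and $C=\prod C_u$ satisfy $\df(a/C)\leq e$.
\end{lemma}

\begin{proof}
Dropping coordinates, assume $\ld_\Q(a/C)=n$. Let $\Delta_u$ be the set of derivations of $E_u$ over $C_u$. The numbers $\rho,\sigma$ attached to $\Delta_u$ and $a_u$ satisfy $\rho=\td(a_u/C_u)$ and $\sigma\geq n-\ld_\Q(a_u/C_u)$, so $\rho+\sigma\geq n-e$. This inequality passes to $\prod\Delta_u$, whose field of constants is $C$. Now apply Lemma \ref{lem:ax}.
\end{proof}

Varieties are closed subvarieties of $\Gm^n$, and their degree is that of the closure in $\mathbb P^n$. The irreducible ones of given degree and dimension form a family which is $\emptyset$-definable in the language of rings and stable under translation. An irreducible $V$ is \emph{Kummer generic} if its preimage $[N]^{-1}V$ under $x\mapsto x^N$ is irreducible for all $N\geq1$. Then its preimage under any isogeny is irreducible, and $V$ lies in no coset of a proper subtorus.

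\begin{fact}\label{fact:tori}
\begin{enumerate}
\item \cite{La} An irreducible variety in which the torsion points are dense is a torsion translate of a subtorus.
\item \cite{Hi,BGH} Kummer genericity is a definable condition in definable families.
\item A subspace of finite rank over an algebraically closed field $C$ has a basis over $C$ whose locus over $C$ is Kummer generic.
\end{enumerate}
\end{fact}

Part (3) is standard Kummer theory. For any basis $a$ the group $C(a)^\times/C^\times$ is free abelian, and one takes a $\Z$-basis of the pure hull of the subgroup generated by $a$.

Fix a countable field $F$. A subspace $H\subseteq F^n$ is \emph{rational} if it is spanned by vectors of $\Q^n$; it then corresponds to a subtorus $G_H$ of dimension $\dim H$. A subspace $L\subseteq F^n$ is \emph{irrational} if $L\cap\Q^n=0$ and $L$ lies in no proper rational subspace. Thus $0<\dim L<n$. For $L$ irrational and $V$ irreducible with $\dim V+\dim L\leq n$, let $V^L$ be the set of $a\in V$ such that
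\begin{equation}\label{eq:good}
\dim_a(V\cap aG_H)+\dim(L\cap H)<\dim H\quad\text{for all rational }H\neq0,F^n.
\end{equation}
No coset of positive dimension contained in $V$ meets $V^L$. If $V^L\neq\emptyset$, it follows that $V$ has finite stabilizer. Moreover, $V^L$ then contains the generic points of $V$, by semicontinuity of fiber dimension.

\begin{lemma}\label{lem:good}
For fixed $L$, and $V$ of fixed degree, finitely many $H$ suffice in \eqref{eq:good}. Hence $V^L$ is uniformly definable in the language of rings.
\end{lemma}

\begin{proof}
Otherwise there are $a_u\in V_u$ over algebraically closed fields $C_u$, such that \eqref{eq:good} holds for the first $u$ rational subspaces of some enumeration but fails for some $H_u$. In the ultraproduct, $a\in V^L$. Let $W_u$ be a component of $V_u\cap a_uG_{H_u}$ through $a_u$ with
\[
\dim W_u+\dim(L\cap H_u)\geq\dim H_u.
\]
As $H_u\not\subseteq L$, we have $\dim W_u>0$. Let $w_u$ be a generic point of $W_u$ over $C_u$, and let $W$ be the locus of $w=(w_u)$ over $C=\prod C_u$. Then $a\in W\subseteq V$ and $\dim W>0$. Let $H\neq0$ be the least rational subspace with $W\subseteq aG_H$. For almost all $u$ we have $W_u\subseteq a_uG_H$, so
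\[
\df(w_u/C_u)\leq\dim(H\cap H_u)-\dim W_u\leq\dim(L\cap H\cap H_u).
\]
By Lemma \ref{lem:defect}, $\dim H-\dim W\leq\dim(L\cap H\cap H_u)$ for almost all $u$. If $H\neq F^n$, this contradicts $a\in V^L$. If $H=F^n$, it gives $n\leq\dim V+\dim(L\cap H_u)<\dim V+\dim L$, also a contradiction.
\end{proof}

The following uniform statements are of Manin--Mumford and Mordell--Lang type.

\begin{lemma}\label{lem:count}
Given $L$, $d$ and $r$, there is $\ell$ such that for all $V$ of degree $d$ as above:
\begin{enumerate}
\item $V^L$ has at most $\ell$ points in each coset of $\U^n$;
\item if $B$ has rank at most $r$ over an algebraically closed field $C$, then $V^L\cap B^n$ meets at most $\ell$ cosets of $(C^\times)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), let $V,C,B$ be the ultraproduct of a sequence of counterexamples. By saturation, $V^L\cap B^n$ meets uncountably many cosets of $(C^\times)^n$. Let $V$ be defined over the finite tuple $b$. By Lemma \ref{lem:defect}, all finite tuples $x$ from $B$ have $\df(x/C)\leq r$. So $\ld_\Q(x/C)-\td(x/C(b))$ is bounded, and we choose $x$ maximizing it.

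Let $e\in V^L\cap B^n$. By maximality, $\td(e/C(b,x))\geq\ld_\Q(e/\gen{Cx})$. Hence the locus of $e$ over $C(b,x)^{\alg}$ is a coset of dimension $\ld_\Q(e/\gen{Cx})$. It is contained in $V$, so it is a point, and $e\in\gen{Cx}^n$. But $\gen{Cx}/C^\times$ is countable, a contradiction.

For (1), translate the coset to $\U^n$, and let $B$ be the ultrapower of $\U$. Torsion points are dense in the locus over $\Q^{\alg}$ of any tuple $x$ from $B$, so $\df(x/\U)=0$ by Fact \ref{fact:tori}(1). The same argument now applies with $\U$ in place of $C$.
\end{proof}

\section{$\RV$-factorization}

In this section $(K,\cL)$ is $C$-minimal, of residue characteristic $q$.

\begin{lemma}\label{lem:const}
Let $g$ be a definable map from a neighborhood of infinity to $\RV^*$. If $g$ takes values in $k^\times$, or if $g(x)$ depends only on $v(x)$, then $g$ is eventually constant.
\end{lemma}

\begin{proof}
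In the first case, the images of the neighborhoods of infinity form a finite chain by Fact \ref{fact:cmin}(1). So they have a common point, whose fiber contains a neighborhood of infinity by Fact \ref{fact:cmin}(2).

In the second case, $v(g(x))$ is eventually a constant or strictly monotone function of $v(x)$. If it is strictly monotone, then after shrinking the domain, $\rv^{-1}(\operatorname{im}g)$ meets infinitely many spheres in exactly one $\rv$-class. This contradicts Fact \ref{fact:cmin}(2). If it is constant, apply the first case to a constant multiple of $g$.
\end{proof}

\begin{theorem}[$\RV$-factorization I]\label{thm:rv}
\begin{enumerate}
\item Each definable function which is eventually defined and non-zero has a unique exponent. Only finitely many exponents occur in a definable family.
\item The exponents form a commutative ring $\cE$, and $F_K:=\Q\otimes\cE$ is an ordered field which embeds in $\A^{(q)}$. The group $\Gamma_K$ is an ordered $F_K$-vector space.
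\item $(K,\cL)$ is polynomially bounded if and only if it is uniformly polynomially bounded, if and only if $F_K$ is archimedean.
\end{enumerate}
\end{theorem}

\begin{proof}
By Fact \ref{fact:cmin}(1) and (2),
\begin{equation}\label{eq:subgroup}
\text{a definable subgroup of $\cO^\times$ which meets every non-zero residue class is $\cO^\times$.}
\end{equation}
Let $f$ be as in (1). For $u\in\cO^\times$, Fact \ref{fact:cmin}(3) and Lemma \ref{lem:const} show that $\rv(f(xu)/f(x))$ has an eventual value $\chi(u)\in k^\times$. The map $\chi$ is a definable homomorphism. Let $U_\gamma$ be the group of those $u$ for which this value is taken whenever $v(x)<\gamma$. The $U_\gamma$ form a chain with union $\cO^\times$, and they have only finitely many images in $k^\times$. By \eqref{eq:subgroup}, some $U_\gamma$ equals $\cO^\times$.

The group $\chi(1+\cM)$ is divisible and definable, so it is trivial or equal to $k^\times$. In the latter case $\ker\chi$ meets every non-zero residue class, so $\chi$ is trivial by \eqref{eq:subgroup}, which is absurd. Thus $\chi$ factors through $k^\times$.

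For any $w\in K^\times$, it follows that $\rv(f(xw)/f(x))$ eventually depends only on $v(x)$. So it has an eventual value $\theta(w)$. This definable homomorphism extends $\chi$, and therefore factors through $\RV^*$. Finally $\rv(f(x))/\theta(\rv(x))$ eventually depends only on $v(x)$, so it is eventually constant. Thus $\theta$ is an exponent of $f$. Any exponent is given by the formula defining $\theta$, so it is unique and uniformly definable.

An exponent $\theta$ induces endomorphisms $\theta_k$ of $k^\times$ and $\theta_\Gamma$ of $\Gamma_K$. If either is trivial, then $\theta$ is eventually constant by Lemma \ref{lem:const}, hence trivial. By o-minimality, a non-zero $\theta_\Gamma$ is a monotone bijection. Exponents are closed under pointwise products and inverses. If $g$ has exponent $\theta'$ with $\theta'_\Gamma$ increasing, then $f\circ g$ has exponent $\theta\theta'$. So $\cE$ is a ring, ordered by the direction of $\theta_\Gamma$.

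By strong minimality, a non-trivial $\theta_k$ has finite kernel. Restricting $\theta_k$ to the roots of unity therefore embeds $\cE$ in $\prod_{\ell\neq q}\Z_\ell$, and $\cE$ is commutative. In a definable family, distinct maps $\theta_k$ agree on at most $N$ points, for some $N$. They are thus determined by their action on a finite subgroup of order greater than $N$. This completes (1).

Let $f$ have exponent $\theta>0$, and restrict $f$ to a small neighborhood of infinity. By Fact \ref{fact:cmin}(2) and (4), $f^{-1}(y)$ eventually has a fixed finite size $n\geq1$. The product of its elements is a definable function of $y$, and its exponent acts on $\Gamma_K$ as $n\theta_\Gamma^{-1}$. So $\Q\otimes\cE$ is a field, and (2) follows. Since eventually $v(f(x))=\theta_\Gamma(v(x))+v(c)$, (3) follows from (1) and (2).
\end{proof}

\section{Strongly minimal fields with power functions}

Fix a countable subfield $F\subseteq\A$ and put $R:=F\cap\widehat\Z$. Then $F=\Q R$ and $R/nR=\Z/n\Z$. As $\A^\times=\Q^\times\widehat\Z^\times$, each non-zero element of $R$ is an integer times a unit of $R$. In particular $R$ is a principal ideal domain.

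An \emph{$R$-field} is an algebraically closed field $M$ of characteristic $0$ with an $R$-module structure $x\mapsto x^r$ on the group $M^\times$. The action on $\U$ is forced, and $M^\times/\U$ is an $F$-vector space. An \emph{$R$-subfield} is an algebraically closed subfield closed under the powers. For a subspace $A$, let $\ld_F(x/A)$ be the $F$-dimension of $x$ over the span of $A$ in $M^\times/\U$. An \emph{isomorphism of subspaces} is a group isomorphism which extends both to the generated fields and to the generated $R$-modules. For $B=\gen{Ax}$ put
\[
\delta(B/A)=\delta(x/A):=\td(x/A)+\ld_F(x/A)-\ld_\Q(x/A).
\]
This is additive in towers, and $\delta(BX/X)\leq\delta(B/B\cap X)$ for all subspaces $X\supseteq A$.

For subspaces $A\subseteq B$, we write $A\leq B$, and call $A$ \emph{strong} in $B$, if $\delta(x/A)\geq0$ for all tuples $x$ from $B$. As usual, $\leq$ is transitive and passes to unions of chains. If $A\leq B$, then by minimizing $\delta$, each finite subset of $B$ lies in some $X\leq B$ of finite rank over $A$. Let $\cK$ be the class of $R$-fields $M$ with $\U\leq M$.

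\begin{lemma}\label{lem:closure}
Let $A$ be a subspace of an algebraically closed field $\Omega_1$, and also a subgroup of a divisible $R$-module $\Omega_2$ with torsion $\U$. Then $A$, with these two structures, is a subspace of an $R$-field $N$ of cardinality $|A|$ which is reached from $A$ by a continuous chain of rank one extensions with $\delta\geq0$. In particular $A\leq N$.
\end{lemma}

\begin{proof}
Put $\kappa=|A|$. We may assume that $\Omega_1$ and $\Omega_2$ have cardinality $\kappa$, and have respectively transcendence degree $\kappa$ and $F$-dimension $\kappa$ over $A$. Extend the identity of $A$ to a group isomorphism $\Omega_1^\times\to\Omega_2$ by a back-and-forth of length $\kappa$, adding one summand $\Q$ at each step. Match the next element of $\Omega_1^\times$ with an element which is $F$-independent over the current subspace, and the next element of $\Omega_2$ with one which is transcendental over it.
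\end{proof}

\subsection*{Systems}
For a subspace $L\subseteq F^n$ put $G_L:=\{x:x^\lambda=1\text{ for all }\lambda\in L^\perp\cap R^n\}$, where $x^\lambda=\prod x_i^{\lambda_i}$. This agrees with the earlier notation for rational $L$. Since $L^\perp\cap R^n$ is a direct summand of $R^n$, we have $G_L(M)\cong(M^\times)^{\dim L}$. For the same reason, if $A$ is a submodule containing $x^\lambda$ for all these $\lambda$, then $xG_L$ meets $A^n$.

\begin{definition}
A \emph{system} is a pair $(V,\Lambda)$, where $\Lambda$ is a coset of $G_L$ for an irrational $L\subseteq F^n$, and $V$ is irreducible with $\dim V+\dim L\leq n$. It is \emph{overdetermined} if the inequality is strict. Its \emph{solutions} are the points of $V^L\cap\Lambda$. It is \emph{over} a subspace $A$ if $V$ is defined over $\Q(A)^{\alg}$ and $\Lambda$ meets $A^n$. A solution $e$ is then \emph{generic} over $A$ if
\[
\ld_\Q(e/A)=n,\qquad\td(e/A)=\dim V,\qquad\ld_F(e/A)=\dim L.
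\]
\end{definition}

\begin{lemma}\label{lem:dich}
\begin{enumerate}
\item Let $e\notin A^n$ be a solution of a system over $A$. Then $\delta(e/A)\leq0$. Equality implies that $e$ is generic over $A$ and that the system is not overdetermined.
\item Let $A$ be $\U$ or an $R$-subfield, and let $B$ have rank $n\geq2$ over $A$. Suppose $\delta(B/A)\leq0$, and $\delta(B/X)<0$ whenever $A\subsetneq X\subsetneq B$. Then any basis $a$ of $B$ over $A$ is a generic solution of a system over $A$, with $\dim V+\dim L=n+\delta(B/A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H\neq0$ be the rational subspace orthogonal to $\{\lambda\in\Z^n:e^\lambda\in A\}$. Then
\[
\ld_\Q(e/A)=\dim H,\quad\td(e/A)\leq\dim_e(V\cap eG_H),\quad\ld_F(e/A)\leq\dim(L\cap H).
\]
If $H\neq F^n$, then \eqref{eq:good} gives $\delta(e/A)<0$. If $H=F^n$, then $\delta(e/A)\leq\dim V+\dim L-n$, with equality only for generic $e$.

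(2) Let $V$ be the locus of $a$ over $\Q(A)^{\alg}$, let $L=\{\lambda\in R^n:a^\lambda\in A\}^\perp$, and let $\Lambda=aG_L$. As $a$ is a basis, $L$ lies in no proper rational subspace. For a rational $H\neq0,F^n$, let $X$ be generated over $A$ by the $a^\lambda$ with $\lambda\in H^\perp\cap\Z^n$. By the fiber dimension theorem at the generic point $a$,
\[
\dim_a(V\cap aG_H)+\dim(L\cap H)-\dim H=\delta(B/X)<0.
\]
This is \eqref{eq:good}. Taking for $H$ a line gives $L\cap\Q^n=0$.
\end{proof}

Note that a rank one extension of $\U$ has $\delta\geq0$, and a rank one extension of an $R$-subfield has $\delta=1$.

\begin{lemma}\label{lem:ultra}
The class $\cK$ is closed under ultraproducts. If $A_u\leq M_u$ are $R$-subfields, then $\prod A_u\leq\prod M_u$.
\end{lemma}

\begin{proof}
To treat both statements, let $A_u=A=\U$ in the first, and $A=\prod A_u$ in the second. Suppose $\delta(B/A)<0$, with $B$ of least rank. By Lemma \ref{lem:dich}(2), a basis $a=(a_u)$ of $B$ solves an overdetermined system over $A$. By Lemma \ref{lem:good}, almost every $a_u$ solves an overdetermined system $(V_u,\Lambda_u)$ over $A_u$, so $a_u\in A_u^n$ by Lemma \ref{lem:dich}(1). In the second statement this gives $a\in A^n$, which is absurd. In the first, the $V_u$ are conjugates of one variety over $\Q^{\alg}$. By Lemma \ref{lem:count}(1), the $a_u$ have bounded order, and again $a\in A^n$.
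\end{proof}

A \emph{shape} is a triple $\beta=(n,L,d)$ with $L\subseteq F^n$ irrational and $d\geq1$. A \emph{$\beta$-system} is a system $(V,\Lambda)$ with this $L$, where $V$ is Kummer generic, of degree $d$ and dimension $n-\dim L>0$, and $V^L\neq\emptyset$. By Fact \ref{fact:tori}(2) and Lemma \ref{lem:good}, the $\beta$-systems form a definable family, which is stable under translation. By quantifier elimination for algebraically closed fields, the statement that given points solve a common $\beta$-system is preserved by isomorphisms of subspaces, whatever the ambient $R$-fields.

\begin{lemma}\label{lem:generic}
A $\beta$-system over an $R$-field $M$ has a generic solution $a$ over $M$ in some $R$-field $N\geq M$. The subspace $\gen{Ma}$ is unique up to isomorphism over $M$.
\end{lemma}

\begin{proof}
Take a generic point of $V$ over $M$, and a point of $\Lambda$ of $F$-dimension $\dim L$ over $M$ in the module $M^\times\oplus F^{\dim L}$. Each is $\Q$-independent over $M^\times$, so each generates a copy of $M^\times\oplus\Q^n$. Identify these copies and apply Lemma \ref{lem:closure}. For $M\subseteq X\subseteq\gen{Ma}$ we have $\delta(X/M)=-\delta(a/X)\geq0$ by Lemma \ref{lem:dich}(1). Hence $M\leq N$.

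If $a'$ is another generic solution, the modules generated by $\gen{Ma}$ and $\gen{Ma'}$ are both $M^\times\oplus F^{\dim L}$, by an isomorphism over $M$ sending $a$ to $a'$. It sends a tuple of $m$-th roots of $a$ to one of $a'$. Both are generic points of the irreducible variety $[m]^{-1}V$, so the map also extends to the generated fields.
\end{proof}

\begin{lemma}\label{lem:constants}
For each shape $\beta$ there are integers $m,c\geq1$ such that the following hold in every $N\in\cK$.
\begin{enumerate}
\item A $\beta$-system with $m$ solutions in a subspace $A$ is over $A$.
\item Let $M,M'$ be $R$-subfields which are algebraically independent over $M_0=M\cap M'$, with $M_0\leq M$ and $M_0\leq M'$. Let $P=M^\times M'^\times$. Then the solutions in $P^n$ of a $\beta$-system are covered by $c$ sets, each a coset of $(M^\times)^n$ or of $(M'^\times)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
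(1) There is $m$ such that two $\beta$-systems with $m$ common solutions are equal. Otherwise, in an ultraproduct $N\in\cK$, two systems $(V,\Lambda)$ and $(V',\Lambda)$ with $V\neq V'$ have uncountably many common solutions. Both are over some countable $X\leq N$. A common solution outside $X^n$ is generic in both $V$ and $V'$ by Lemma \ref{lem:dich}(1), which is impossible. So $V$ is definable in the field $N$ from any $m$ solutions.

(2) Take an ultraproduct of counterexamples. The hypotheses persist, by Lemma \ref{lem:ultra} and because linear disjointness is first order. By saturation, the solutions in $P^n$ are not covered by countably many such cosets. By (1), the system is over $XX'$ for some $X\leq M$ and $X'\leq M'$ of finite rank over $M_0$.

The subspaces between $M$ and $P$ are the $MY$ with $M_0\subseteq Y\subseteq M'$. By independence, $\delta(MY/M)=\delta(Y/M_0)$ when $Y$ has finite rank over $M_0$. Hence $MX'\leq P$, and likewise $XM'\leq P$.

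As $(MX')^n\cup(XM')^n$ is a countable union of cosets, some solution $e=yy'$, with $y\in M^n$ and $y'\in M'^n$, lies outside it. By Lemma \ref{lem:dich}(1), $e$ is generic over both $MX'$ and $XM'$. Then $y^{-1}V$ is the locus of $y'$ over $\Q(MX')^{\alg}$, which by independence is defined over $\Q(X')^{\alg}$. Since $V$ has finite stabilizer, $y$ is algebraic over $XX'$. So $e$ is algebraic over $XM'$, contradicting $\dim V>0$.
\end{proof}

\subsection*{The collapse}
Enumerate the shapes as $\beta_j=(n_j,L_j,d_j)$, $j\geq1$. Let $m_j,c_j$ be given by Lemma \ref{lem:constants}. Let $\ell_j\geq1$ be given by Lemma \ref{lem:count} for $L_j$, $d_j$ and $r=\max_{i\leq j}n_i$. Put $\mu_0=0$ and
\[
\mu_j:=m_j(c_j+\ell_j)+\ell_j(\ell_j+\mu_{j-1}).
\]
A subspace is \emph{bounded} if, for every $j$, it contains at most $\mu_j$ solutions of each $\beta_j$-system. By Lemma \ref{lem:count}(1), $\U$ is bounded.

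\begin{lemma}\label{lem:rankone}
Let $A$ be a bounded subspace of $N\in\cK$, and let $z\in N^\times\setminus A$ satisfy $\delta(z/A)\geq0$. Then $\gen{Az}$ is bounded.
\end{lemma}

\begin{proof}
Let $S$ be a set of more than $\mu_j$ solutions of a $\beta_j$-system in $\gen{Az}$, and put $n=n_j$. If $z$ is $F$-independent over $A$, then $S$ lies in one coset of $A^n$, because $L_j\cap\Q^n=0$. Otherwise $z$ is transcendental over $A$. Then $\gen{Az}\cap\Q(A)^{\alg}=A$, and $S$ meets at most $\ell_j$ cosets of $A^n$ by Lemma \ref{lem:count}(2).

In both cases, after translating by a point of $S$, we have $m_j$ solutions in $A^n$. So the system is over $A$. As $A$ is bounded, some $e\in S$ lies outside $A^n$. It has rank $1<n$ over $A$, so $\delta(z/A)=\delta(e/A)<0$ by Lemma \ref{lem:dich}(1), a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $M\in\cK$ be bounded, and let $a$ be a generic solution of a $\beta_i$-system $(V,\Lambda)$ over $M$. For $j>i$, no $\beta_j$-system has more than $\mu_j$ solutions in $\gen{Ma}$.
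\end{lemma}

\begin{proof}
Work in the $R$-field of Lemma \ref{lem:generic}. Suppose that $S$ is a larger set of solutions of a $\beta_j$-system $(V',\Lambda')$, and put $n=n_j$. By Lemma \ref{lem:count}(2), $S$ meets at most $\ell_j$ cosets of $(M^\times)^n$. After a translation, the system is therefore over $M$.

The points of $S\setminus M^n$ are generic over $M$. If two of them lie in the same coset of $(M^\times)^n$, their quotient stabilizes $V'$, and so is torsion. Hence $|S\setminus M^n|\leq\ell_j^2$.

Since $M$ is bounded, there is $e\in S\setminus M^n$. We have $\delta(a/\gen{Me})=0$, and $a$ is not generic over $\gen{Me}$. By Lemma \ref{lem:dich}(1), $\gen{Me}=\gen{Ma}$, so $n_i=n$. After translating by a point of $M^n$, we may write $a=w^h$ and $e=Q(w)$. Here $h\geq1$ is an integer and $Q$ is the isogeny given by a non-singular integer matrix. Let $W$ be the locus of $w$ over $M$, and let $L=L_i$. Then
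\[
W=[h]^{-1}V=Q^{-1}V'
\]
by Kummer genericity. Moreover $L_j=QL$, and $w\in lG_L$ for some $l\in(M^\times)^n$. So $\Lambda=l^hG_L$ and $\Lambda'=Q(l)G_{QL}$.

By divisibility, $Q$ maps $G_L(M)$ onto $G_{QL}(M)$. So each $e'\in S\cap M^n$ is $Q(w')$ for some $w'\in lG_L(M)$. Isogenies are \'etale and $Q(G_H)=G_{QH}$, so they respect condition \eqref{eq:good}. Thus $w'\in W^L$, and $w'^h$ is a solution of $(V,\Lambda)$ in $M$. Points $e'$ giving the same solution differ by torsion. Hence $|S\cap M^n|\leq\ell_j\mu_i$, and $|S|\leq\mu_j$, a contradiction.
\end{proof}

A bounded $M\in\cK$ is \emph{full} if $\gen{Ma}$ is unbounded whenever $a$ is a generic solution over $M$ of a $\beta$-system over $M$, for any $\beta$.

\begin{proposition}\label{prop:full}
There is a countable full $R$-field. Ultrapowers of full $R$-fields are full.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:closure} and \ref{lem:rankone}, $\U$ lies in a countable bounded $M_0\in\cK$. Build a chain $M_0\leq M_1\leq\cdots$ of such fields, considering each $\beta$-system over each $M_s$ infinitely often. If the system considered at stage $s$ has a generic solution $a$ with $\gen{M_sa}$ bounded, let $M_{s+1}$ be obtained from $\gen{M_sa}$ by Lemma \ref{lem:closure}. It is bounded by Lemma \ref{lem:rankone}. Otherwise let $M_{s+1}=M_s$. Each system receives only finitely many solutions, so the second case occurs for it. Hence the union is full.

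Now let $M$ be full and let $M^*$ be an ultrapower. It is bounded and lies in $\cK$. A $\beta_i$-system $(V,\Lambda)$ over $M^*$ is the limit of $\beta_i$-systems over $M$. Take generic solutions $a_u\in N_u\geq M$ of these. By fullness and Lemma \ref{lem:finite}, each $\gen{Ma_u}$ contains $\mu_j+1$ solutions of a $\beta_j$-system with $j\leq i$. We may assume that $j$ is constant. Let $x_u$ list the coordinates of these solutions.

In the ultraproduct, $M^*\leq\prod N_u\in\cK$. The point $a=(a_u)$ is a solution of $(V,\Lambda)$ outside $M^*$, so it is generic over $M^*$. With $x=(x_u)$, the subspace $\gen{M^*ax}$ is unbounded. Lemma \ref{lem:defect} gives
\[
\df(ax/M^*)\leq n_i-\dim V=\df(a/M^*),
\]
so $\df(x/\gen{M^*a})=0$. Thus $\gen{M^*ax}$ is reached from $\gen{M^*a}$ by transcendental extensions of rank one. By Lemma \ref{lem:rankone}, $\gen{M^*a}$ is unbounded.
\end{proof}

\begin{lemma}\label{lem:embed}
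Let $A$ be a strong $R$-subfield of both $M$ and $M'$, where $M$ is full and $M'\in\cK$ is bounded. Let $A\subsetneq B\subseteq M'$ be of finite rank over $A$, and minimal with $\delta(B/A)=0$. Then $B$ embeds in $M$ over $A$.
\end{lemma}

\begin{proof}
Amalgamate $M$ and $M'$ freely over $A$, both as fields and as modules, and apply Lemma \ref{lem:closure} to the common group $P=M^\times M'^\times$. We get $N\in\cK$. As in Lemma \ref{lem:constants}(2), $M$ and $M'$ are strong in $P$, and hence in $N$. By Lemma \ref{lem:dich}(2) and Fact \ref{fact:tori}(3), $B$ is generated by a generic solution of a $\beta$-system over $A$, and this solution is still generic over $M$. So $MB$ contains a set $S$ of more than $\mu_j$ solutions of some $\beta_j$-system $(V,\Lambda)$. Put $n=n_j$.

By Lemma \ref{lem:constants}, after translating by a point of $S$, the system is over $M$ or over $M'$. Suppose it is over $M$. As $M$ is bounded, some $yb\in S$, with $y\in M^n$ and $b\in B^n$, is generic over $M$. Translate by $y^{-1}$. Then $V$ is the locus of $b$ over $M$, which is defined over $A$. Also $b^\lambda\in M\cap M'=A$ for $\lambda\in L_j^\perp\cap R^n$. So the system is now over $A$. If it was over $M'$, we argue symmetrically and translate by $b^{-1}$. In both cases $S$ stays in $(MB)^n$.

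Suppose $yb\in S$ lies in neither $M^n$ nor $B^n$. It is generic over $M$, so $y^{-1}V$ is the locus of $b$ over $M$ and is defined over $A$. As $V$ has finite stabilizer, $y\in A^n$, a contradiction. So $S\subseteq M^n\cup B^n$.

Both $M$ and $B$ are bounded, so there are solutions $e\in B^n\setminus A^n$ and $e'\in M^n\setminus A^n$. They are generic over $A$. By minimality $B=\gen{Ae}$, and by Lemma \ref{lem:generic} this is isomorphic to $\gen{Ae'}$ over $A$.
\end{proof}

Below, $\acl$ is the model-theoretic algebraic closure in the language of $R$-fields.

\begin{lemma}\label{lem:acl}
Let $M\in\cK$ be bounded and $A=\acl(A)\subseteq M$. Then $\delta(x/A)\geq1$ for every tuple $x$ from $M^\times$ not contained in $A$.
\end{lemma}

\begin{proof}
The set $A$ is an $R$-subfield. Take a counterexample of least rank. By Lemma \ref{lem:dich}(2) and Fact \ref{fact:tori}(3), some point outside $A$ solves a system over $A$ which is a $\beta$-system or is overdetermined. It suffices to show that such a system has finitely many solutions. For a $\beta$-system this is boundedness. For an overdetermined one, pass to an $\aleph_1$-saturated ultrapower. The system is over a countable strong subspace, which contains all its solutions by Lemma \ref{lem:dich}(1). So there are finitely many.
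\end{proof}

\begin{theorem}\label{thm:sm}
There is a strongly minimal $R$-field with underlying field $\C$. Moreover, if $k_1\prec k_2$ are models of its theory, then $\delta(x/k_1)\geq1$ for every tuple $x$ from $k_2^\times$ not contained in $k_1$.
\end{theorem}

\begin{proof}
Let $M$ be a non-principal ultrapower over $\N$ of a countable full $R$-field. It is full and $\aleph_1$-saturated, and isomorphic to $\C$ as a field. Every model of its theory embeds elementarily in an ultrapower of $M$, so the last statement follows from Lemma \ref{lem:acl}. Let $\mathcal I$ be the set of isomorphisms between countable strong $R$-subfields of $M$.

\emph{Any isomorphism $f\colon A\to A'$ of countable strong subspaces extends to a member of $\mathcal I$.} Let $z\in M^\times\setminus A$ be algebraic over $A$. As $A\leq M$, it is $F$-independent over $A$, and $\delta(z/A)=0$. The same holds for its image $z'$ under a field embedding extending $f$. This embedding therefore restricts to an isomorphism of strong subspaces $\gen{Az}\to\gen{A'z'}$. If instead $z\notin A$ lies in the module generated by $A$, then it is transcendental over $A$, and we use the module isomorphism extending $f$ in the same way. Iterating these two steps proves the claim.

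\emph{The set $\mathcal I$ is a back-and-forth system.} Let $f\colon A\to A'$ be in $\mathcal I$, and let $x\in M\setminus A$. Suppose first that $\delta(B/A)\geq1$ for all $B\ni x$ of finite rank over $A$. Then $\delta(x/A)=1$ and $\gen{Ax}\leq M$. By Lemma \ref{lem:acl} and $A'\leq M$, any $x'\notin\acl(A')$ has the same property over $A'$. So $f$ extends to an isomorphism of strong subspaces $\gen{Ax}\to\gen{A'x'}$ with $x\mapsto x'$, and then to a member of $\mathcal I$.

Otherwise $x\in B$ with $\delta(B/A)=0$, and we use induction on the rank of $B$ over $A$. Take a minimal $A\subsetneq B_1\subseteq B$ with $\delta(B_1/A)=0$. By Lemma \ref{lem:embed}, $f$ extends to $B_1$. Both $B_1$ and its image are strong, so $f$ extends further to a member of $\mathcal I$, with domain $A_1$ say. Then $\delta(BA_1/A_1)\leq-\delta(B\cap A_1/A)\leq0$. So $\delta(BA_1/A_1)=0$, and the rank has dropped.

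Finally, let $A=\acl(A)$ be countable. By Lemma \ref{lem:acl} and the first case above, all elements outside $A$ have the same type over $A$. So each definable subset of $M$ is countable or cocountable. By saturation it is finite or cofinite, and the theory is strongly minimal.
\end{proof}

\section{$C$-minimal Hahn fields with power functions}

We keep $F$ and $R$, and fix an ordering of $F$ and an ordered $F$-vector space $\Gamma\neq0$. Give $\C$ the structure of Theorem \ref{thm:sm}, and fix any field embedding $F\subseteq\C$. Make $K_0:=\C(\!(t^\Gamma)\!)$ an $R$-field by
\[
\bigl(c\,t^\gamma(1+\varepsilon)\bigr)^r:=c^r\,t^{r\gamma}\exp(r\log(1+\varepsilon))\qquad(c\in\C^\times,\ \gamma\in\Gamma,\ \varepsilon\in\cM).
\]

Fix a non-zero $T\in\cM$. By Neumann's lemma, the series in $\Q[\xi_1,\dots,\xi_m][[T,\rho_1,\dots,\rho_n]]$ define functions on $\cO^m\times\cM^n$. This is a separated analytic $\Q[[T]]$-structure in the sense of \cite[Definition 2.7]{CLR} and \cite{CL}. Let $\cL_{an}$ be $\cL_{div}$ with the inverse and these functions, extended by $0$. On $1+\cM$, each power $x^r$ is an $\cL_{an}$-term with the parameter $r\in\C$. Put $\cL:=\cL_{an}\cup\{x^r:r\in R\}$.

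Let $K_1$ be an ultrapower of $K_0$, and let $K\succ K_1$ be $\kappa$-saturated with $\kappa>|K_1|+|\cL|$. \emph{Small} means of size less than $\kappa$. The residue field $k$ of $K$ is an elementary extension of the $R$-field $\C$. We use the following results of Cluckers and Lipshitz \cite[Theorems 4.5.11, 4.5.15 and 5.5.3]{CL}, which extend \cite{LR}.

\begin{fact}\label{fact:an}
Let $E$ be an $\cL_{an}$-substructure of $K$.
\begin{enumerate}
\item $E$ is henselian and $E^{\alg}$ is an $\cL_{an}$-substructure. Any field embedding of $E^{\alg}$ in $K$ which extends an $\cL_{an}$-embedding of $E$ is an $\cL_{an}$-embedding.
\item If $E$ is algebraically closed, then it is an $\cL_{an}$-elementary substructure.
\item Let $E$ be algebraically closed, and let $\tau$ be a unary $\cL_{an}$-term over $E$. Then $E$ is a finite union of $\cL_{div}$-definable sets on each of which $\tau=gu$, where $g$ is a rational function over $E$, $v(u)$ is constant, and $\rv(u)$ takes finitely many values.
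\end{enumerate}
\end{fact}

Write $E\{z\}$ for the $\cL_{an}$-substructure generated by $E$ and $z$. By (2), the decomposition in (3) remains valid in $K$. Evaluating it at $z$ gives the next statement.

\begin{corollary}\label{cor:an}
Let $f\colon E\to E'$ be an isomorphism of algebraically closed $\cL_{an}$-substructures, and let $z\in K$. Then $E\{z\}$ is an immediate extension of $E(z)$. Any extension of $f$ to an isomorphism of valued fields $E(z)\to E'(z')$ extends to an $\cL_{an}$-isomorphism $E\{z\}\to E'\{z'\}$.
\end{corollary}

A \emph{section} on an $R$-subfield $k_1\subseteq k$ is a field embedding $s\colon k_1\to\cO$ which lifts the identity and commutes with the powers. The next lemma is where the predimension on $k$ meets the analytic structure.

\begin{lemma}\label{lem:section}
Let $\C\prec k_1\prec k_2\prec k$ with $k_2$ small. Let $s$ be a section on $k_1$, and let $x\in\cO$ with $\bar x\in k_2\setminus k_1$. Then $s$ extends to a section on $k_2$ with $s(\bar x)=x$.
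\end{lemma}

\begin{proof}
By saturation, it suffices to satisfy finitely many of the required conditions. The non-zero elements they mention lie in the group generated by $k_1^\times$ and a tuple $b\in(k_2^\times)^n$, with $\ld_\Q(b/k_1)=n$ and $b_1^h=\bar x$ for some $h\geq1$. Let $x_1$ be the $h$-th root of $x$ with residue $b_1$. Let $V$ be the locus of $b$ over $k_1$, and let $L=\{\lambda\in R^n:b^\lambda\in k_1\}^\perp$. It is enough to find a lift $a$ of $b$ with
\[
a\in s(V),\qquad a^\lambda=s(b^\lambda)\ \text{ for }\lambda\in L^\perp\cap R^n,\qquad a_1=x_1.
\]
Indeed, the assignment $cb^\nu\mapsto s(c)a^\nu$, for $c\in k_1^\times$ and $\nu\in\Z^n$, then satisfies the conditions.

Choose $n-\dim V$ polynomials generating the ideal of $V$ locally at its generic point $b$, and a basis of $L^\perp\cap R^n$. Fix any lift $a^0$ of $b$, and put $a_j=a_j^0(1+\varepsilon_j)$. We have to solve $p=2n-\dim V-\dim L+1$ equations for $\varepsilon\in\cM^n$. They are polynomial over $\cO$ in the $(1+\varepsilon_j)^r$, and they hold modulo $\cM$ at $\varepsilon=0$. Such equations are solvable if their formal Jacobian at $0$ has rank $p$ modulo $\cM$. In $K_0$, this follows from the formal implicit function theorem over $\C$, with the infinitesimal parts of the coefficients as parameters. It is a first order scheme, so it holds in $K$.

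Let $\rho$ be the dimension of the kernel of the reduced Jacobian. We must show that $\rho\leq n-p=\delta(b/k_1)-1$. Let $\Delta$ be the set of derivations $D$ of $k$ over $k_1(b_1)$ such that
\[
\textstyle\sum_j\lambda_j\,Db_j/b_j=0\quad\text{for all }\lambda\in L^\perp\subseteq F^n\subseteq k_1^n.
\]
The kernel consists of the vectors $(Db_j/b_j)_j$ with $D\in\Delta$. Let $C$ be the field of constants of $\Delta$. Put $B=\gen{k_1b}$ and $B_0=B\cap C$, and let $y$ be a basis of $B$ over $B_0$.

For $D\in\Delta$, the map $w\mapsto Dw/w$ on $B/k_1^\times$ extends $F$-linearly to the $F$-span of $B/k_1^\times$, by the definition of $\Delta$. It vanishes on $B_0$. So each $F$-linear relation satisfied by $y$ over $B_0$ is also satisfied by the $Dy_j/y_j$. Lemma \ref{lem:ax} gives
\[
\td(y/B_0)\geq\td(y/C)\geq\rho+\ld_\Q(y/B_0)-\ld_F(y/B_0),
\]
that is, $\delta(B/B_0)\geq\rho$. Since $b_1\in B_0\setminus k_1$, Theorem \ref{thm:sm} gives $\delta(B_0/k_1)\geq1$. Hence $\delta(b/k_1)\geq\rho+1$.
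\end{proof}

Call an $\cL$-substructure $E$ of $K$ \emph{good} if it is small, algebraically closed and contains $K_0$, its residue field $k_E$ is an elementary substructure of $k$, and there is a section $k_E\to E$. Both $K_0$ and $K_1$ are good.

\begin{proposition}\label{prop:extend}
Let $f\colon E\to E'$ be an $\cL$-isomorphism over $K_0$ between good substructures, and let $x\in K\setminus E$. Suppose that $f$ extends to an isomorphism of valued fields $E(x)\to E'(x')$ with $x\mapsto x'$. Then $f$ extends to an $\cL$-isomorphism of good substructures $E_1\to E_1'$ with $x\mapsto x'$. If $v(x)\notin\Gamma_E$, we may take $\Gamma_{E_1}=\Gamma_E+Fv(x)$.
\end{proposition}

\begin{proof}
After an affine change of variable over $E$, we are in one of the three cases below. In each, we extend $f$ to an $\cL_{an}$-isomorphism $f_1\colon E_1\to E_1'$ of algebraically closed substructures. We also find an $R$-submodule $P\subseteq E_1^\times$ on which $f_1$ is $R$-linear, with $\rv(P)=\rv(E_1^\times)$. As the powers are $\cL_{an}$-terms over $K_0$ on $1+\cM$, it follows that $E_1$ and $E_1'$ are $\cL$-substructures and that $f_1$ is an $\cL$-isomorphism.

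\medskip
\textbf{Case 1} ($E(x)$ is immediate over $E$). Take $E_1=E\{x\}^{\alg}$ and $P=E^\times$. The map $f_1$ is given by Corollary \ref{cor:an} and Fact \ref{fact:an}(1).

\medskip
\textbf{Case 2} ($v(x)\notin\Gamma_E$). Choose compatible roots $x^{1/h}$, and put $x^{r/h}:=(x^{1/h})^r$ for $r\in R$. This defines an $R$-linear map $F\to K^\times$. Do the same for $x'$. The group $\Gamma_E$ is an $F$-subspace of $\Gamma_K$, and $v(x)$ and $v(x')$ realize corresponding cuts. So $\gamma+rv(x)\mapsto f(\gamma)+rv(x')$ is order preserving on $\Gamma_E+Fv(x)$.

Let $(r_j)$ be a $\Q$-basis of $F$. We construct increasing extensions of $f$ to algebraically closed $\cL_{an}$-substructures $E^{(j)}$, with residue field $k_E$ and value group $\Gamma_E+\sum_{i<j}\Q r_iv(x)$. They will send $x^r$ to $x'^r$ for $r\in\sum_{i<j}\Q r_i$.

The elements $z=x^{r_j}$ and $z'=x'^{r_j}$ have new values, in corresponding cuts. So Corollary \ref{cor:an} extends the map to $E^{(j)}\{z\}$. The value group of this field is $\Gamma_{E^{(j)}}\oplus\Z v(z)$, so each $X^h-z$ is irreducible over it. We can therefore extend the map to the algebraic closure $E^{(j+1)}$ with $x^{r_j/h}\mapsto x'^{r_j/h}$ for all $h$, and Fact \ref{fact:an}(1) applies. Let $E_1$ be the union, and $P=E^\times x^F$.

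\medskip
\textbf{Case 3} ($x\in\cO$ and $\bar x\notin k_E$). The map $\bar f\colon k_E\to k_{E'}$ is elementary. By strong minimality, it extends to an isomorphism $g$ from $k_2=\acl(k_E\bar x)$ to $k_2'=\acl(k_{E'}\bar x')$ with $\bar x\mapsto\bar x'$. Both are elementary substructures of $k$. Take a section $s\colon k_E\to E$, and put $s'=fs\bar f^{-1}$. By Lemma \ref{lem:section}, extend $s$ to $k_2$ and $s'$ to $k_2'$, with $s(\bar x)=x$ and $s'(\bar x')=x'$.

Well-order a transcendence basis $(c_j)$ of $k_2$ over $k_E$, and put $k^{(j)}=k_E(c_i:i<j)^{\alg}$. We construct increasing extensions of $f$ to algebraically closed $\cL_{an}$-substructures $E^{(j)}\supseteq s(k^{(j)})$, with residue field $k^{(j)}$ and value group $\Gamma_E$. They will agree with $s'gs^{-1}$ on $s(k^{(j)})$. At limit stages we take unions.

The elements $z=s(c_j)$ and $z'=s'(g(c_j))$ have transcendental residues. So Corollary \ref{cor:an} extends the map to $E^{(j)}\{z\}$, whose residue field is $k^{(j)}(c_j)$. By reduction, an irreducible polynomial over $s(k^{(j)}(c_j))$ stays irreducible over $E^{(j)}\{z\}$. Hence $E^{(j)}\{z\}$ and $s(k^{(j+1)})$ are linearly disjoint over $s(k^{(j)}(c_j))$. So the map extends to $E^{(j+1)}=E^{(j)}\{z\}^{\alg}$ in agreement with $s'gs^{-1}$, and Fact \ref{fact:an}(1) applies. Let $E_1$ be the union, and $P=E^\times s(k_2^\times)$.

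\medskip
In Cases 1 and 2 the residue fields are unchanged, and in Case 3 they are $k_2$ and $k_2'$, with sections $s$ and $s'$. So $E_1$ and $E_1'$ are good.
\end{proof}

\begin{theorem}\label{thm:hahn}
The structure $(K_0,\cL)$ is $C$-minimal, and its field of exponents is the ordered field $F$. The same holds for its reduct to the countable language $\cL_{div}\cup\{x^r:r\in R\}$.
\end{theorem}

\begin{proof}
Given $f$ and $x$ as in Proposition \ref{prop:extend}, a suitable $x'$ exists by saturation and quantifier elimination for algebraically closed valued fields. So the isomorphisms over $K_0$ between good substructures form a back-and-forth system. Consequently, over a good substructure, the $\cL_{div}$-type of an element determines its $\cL$-type.

Apply this to $K_1$. By compactness, every $\cL$-definable subset of $K_1$ is $\cL_{div}$-definable, and so is a boolean combination of balls. This property passes to elementary substructures, and every model of the theory embeds elementarily in an ultrapower of $K_0$. Hence $(K_0,\cL)$ is $C$-minimal.

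The exponent of $x^r$ acts on $\Gamma$ as $r$. Conversely, let $f$ be definable in $K_0$ and eventually non-zero, and take $x\in K$ with $v(x)<\Gamma$. By Proposition \ref{prop:extend}, $x$ lies in a good $E_1$ with value group $\Gamma+Fv(x)$. An element outside $E_1$ has a non-algebraic $\cL_{div}$-type over $E_1$, so $E_1$ is definably closed. Hence $v(f(x))=\gamma+rv(x)$ for some $\gamma\in\Gamma$ and $r\in F$. By Fact \ref{fact:cmin}(2), this equation holds eventually in $K_0$. So the exponent of $f$ acts on $\Gamma$ as $r$, and $F_{K_0}=F$. Both conclusions pass to the reduct, which still contains the powers.
\end{proof}

\section{Polynomially bounded $C$-minimal valued fields}

\begin{theorem}\label{thm:main}
For a divisible ordered abelian group $\Gamma\neq0$, the following are equivalent.
\begin{enumerate}
\item Every $C$-minimal valued field with value group $\Gamma$ is uniformly polynomially bounded.
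\item Every $C$-minimal expansion of $\C(\!(t^\Gamma)\!)$ is polynomially bounded.
\item $\Gamma$ is not an ordered vector space over any non-archimedean ordered field.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:rv} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is clear. If (3) fails, then $\Gamma$ is an ordered vector space over a field $F=\Q(\alpha)$ with $\alpha>\Z$. The element $\alpha$ is transcendental, so $F$ embeds in $\A$ by Lemma \ref{lem:adeles}, with $\alpha\in R$. In the $C$-minimal structure of Theorem \ref{thm:hahn}, we have $v(x^\alpha)=\alpha v(x)<nv(x)$ for all integers $n$ and all $x$ with $v(x)<0$. So (2) fails.
\end{proof}

Condition (3) holds whenever $\Gamma$ has a largest or a smallest non-zero archimedean class. It fails for the additive group of any non-archimedean ordered field. The counterexamples are spherically complete, so assuming definable completeness does not help.

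\begin{corollary}
An ordered field is the field of exponents of a $C$-minimal valued field of residue characteristic $0$, in a countable language, if and only if it is countable and embeds as a ring in $\A$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{thm:rv}, since each formula contributes finitely many exponents. Sufficiency is Theorem \ref{thm:hahn} with $\Gamma=F$.
\end{proof}

\begin{example}
By Lemma \ref{lem:adeles} and Theorem \ref{thm:hahn}, $\C(\!(t^\R)\!)$ has a $C$-minimal expansion with a definable function $f$ such that $v(f(x))=\pi v(x)$. So the $\Q$-linearity assumed in the $\RV$-factorization theorem of \cite{CD} can fail, even for an archimedean value group. On the other hand, Lemma \ref{lem:adeles} and Theorem \ref{thm:rv} show that in every characteristic, each exponent is rational or transcendental. In particular, if $\Gamma_K$ has finite dimension over $\Q$, then $F_K=\Q$ and that assumption is always satisfied.
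\end{example}

Our construction uses characteristic $0$ in the residue field, through Lemma \ref{lem:ax} and Fact \ref{fact:tori}(1). By the proof of Theorem \ref{thm:rv}, a counterexample of residue characteristic $q>0$ would give a strongly minimal field of characteristic $q$ with a definable endomorphism of its multiplicative group that is transcendental over $\Z$. This leaves the following question open.

\begin{question}
Is every $C$-minimal valued field of positive residue characteristic polynomially bounded?
\end{question}

\end{document}
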